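\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\De}{\mathsf{D}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{Dynamical quantum steering in optomechanics\\ beyond Gaussian measurements}}

\vspace{1cm}\textbf{Abstract}
\end{center}

Einstein-Podolsky-Rosen steering can hold in one direction and fail in the other. El Qars, Daoud and Ahl Laamara predicted this behavior, under Gaussian measurements, for two mirrors driven by two-mode squeezed light. We study the same system with arbitrary measurements. First, we derive a steering inequality that contains the Gaussian criterion and improves on it at every point of its boundary. Second, we prove that a squeezed thermal state is steerable in both directions whenever one symmetric noise parameter is below a universal constant, however large or unequal the losses. The added noise needed to destroy steering is therefore proportional to the transmissivity, as it is for entanglement. Finally, we show that the purely one-way example of El Qars \textit{et al.} is two-way steerable throughout its one-way window, and that the delay before the birth of steering disappears for sufficiently cold mirrors and weak squeezing.

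\section{Introduction}

Quantum steering goes back to Einstein, Podolsky and Rosen and to Schr\"odinger \cite{EPR}. In the formulation of Wiseman \textit{et al.} \cite{Wiseman}, Alice steers Bob if the states she prepares for him by measuring her system cannot be explained by a pre-existing ensemble on his side. This is stronger than entanglement and weaker than Bell nonlocality, and it underlies one-sided device-independent key distribution \cite{Branciard}. For Gaussian states and Gaussian measurements it is decided by Reid's criterion \cite{Reid,Wiseman} and quantified by the measure of Kogias \textit{et al.} \cite{Kogias}.

With that measure, El Qars \textit{et al.} \cite{ElQars} studied two optomechanical cavities fed by squeezed light. They found that steering between the mirrors appears after a delay, is more fragile than entanglement, and can be one-way. Other optomechanical proposals for one-way steering also use Gaussian criteria \cite{Opto}.

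The failure of a Gaussian criterion does not prove that steering is absent. Wollmann \textit{et al.} \cite{Wollmann}, Ji \textit{et al.} \cite{Ji} and Xiang \textit{et al.} \cite{Xiang} found parameter regions where non-Gaussian measurements do better. To state what is known in general, let Alice's half of a two-mode squeezed vacuum cross a channel with transmissivity $\tau$ that adds $\nu$ noise quanta. Gaussian measurements steer Bob iff $\nu<\tau-1/2$, while entanglement survives iff $\nu<\tau$. Rahimi-Keshari \textit{et al.} \cite{Rahimi} showed that for $\nu\geq\tau-1/2$ the channel makes all Wigner-positive measurements compatible, hence useless for steering, and that for $\nu\geq\tau$ it makes all measurements compatible. Mehboudi \textit{et al.} \cite{Mehboudi} proved that some measurements stay incompatible for every $\tau>0$ when $\nu=0$. We know of no quantitative lower bound on the tolerable noise as $\tau\to0$. The recent proof that distillable states are nonlocal \cite{Barizien} uses joint measurements on many copies and does not address this single-copy question.

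Here we show that the true noise threshold $\nu_*(\tau)$ obeys
\begin{equation}
\zeta_0\,\tau\leq\nu_*(\tau)\leq\tau\quad(0<\tau\leq1),\qquad \nu_*(\tau)>\tau-\tfrac12\quad(\tau\geq\tfrac12),
\label{main}
\end{equation}
with a universal constant $\zeta_0>0$. The two lower bounds are our results. The first fixes the scaling of the threshold at high loss, although the constant we obtain is extremely small. The second comes with a closed-form criterion that is effective at the parameters of Ref.~\cite{ElQars}.

Section~\ref{sec2} recalls the system and gives its mechanical state. Section~\ref{sec3} proves the two theorems behind Eq.~(\ref{main}) and applies them to the dynamics of the mirrors. Section~\ref{sec4} concludes.

\section{System and Hamiltonian}\label{sec2}

\subsection{The model}

We use the model of Ref.~\cite{ElQars}. Each of two Fabry-Perot cavities, $j=1,2$, has an optical mode $a_j$ with decay rate $\kappa_j$ and a mechanical mode $b_j$ with damping rate $\gamma$ and bath occupation $n_{\mathrm{th},j}$. Alice holds $b_1$ (mode $A$) and Bob holds $b_2$ (mode $B$). The cavities receive broadband two-mode squeezed light with occupation $N=\sinh^2r$ and cross-correlation $M=\sinh r\cosh r$.

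\subsection{The Hamiltonian and the Langevin equations}

For red-sideband driving with resolved sidebands, the linearized Hamiltonian of the fluctuations is $H=\sum_j iG_j(b_j^\dagger a_j-a_j^\dagger b_j)$. When $\kappa_j\gg G_j,\gamma$, eliminating the optical modes gives \cite{ElQars}
\begin{equation}
\dot b_j=-\tfrac12\Gamma_jb_j+\sqrt{\gamma}\,b_j^{in}+\sqrt{\gamma\mathcal C_j}\,a_j^{in},\qquad \mathcal C_j=\frac{4G_j^2}{\gamma\kappa_j},\quad \Gamma_j=\gamma(\mathcal C_j+1).
\end{equation}
Mirrors that start in a product of thermal states evolve into a squeezed thermal state. It is fixed by $n_j=\langle b_j^\dagger b_j\rangle$ and $m=\langle b_1b_2\rangle$:
\begin{align}
n_j(t)&=n_j(0)e^{-\Gamma_jt}+\frac{\mathcal C_jN+n_{\mathrm{th},j}}{\mathcal C_j+1}\left(1-e^{-\Gamma_jt}\right),\label{nj}\\
m(t)&=\frac{2M\sqrt{\mathcal C_1\mathcal C_2}}{\mathcal C_1+\mathcal C_2+2}\left(1-e^{-(\Gamma_1+\Gamma_2)t/2}\right).\label{mt}
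\end{align}
The covariance matrix of Ref.~\cite{ElQars} corresponds to $n_j(0)=1/2$. We assume $m>0$ throughout.

\subsection{The mechanical density operator}

Put $\Omega=(n_1+1)(n_2+1)-m^2$. The state is
\begin{equation}
\rho=\Omega^{-1}\,e^{c\,b_1^\dagger b_2^\dagger}\,x^{b_1^\dagger b_1}\,y^{b_2^\dagger b_2}\,e^{c\,b_1b_2},\qquad
c=\frac m\Omega,\quad x=1-\frac{n_2+1}{\Omega},\quad y=1-\frac{n_1+1}{\Omega},
\label{rho}
\end{equation}
because both sides have the same Husimi function. Positivity gives $x,y\geq0$. The same state arises when mode $A$ of a two-mode squeezed vacuum crosses a phase-insensitive channel (see, e.g., \cite{Xiang}) with
\begin{equation}
\tau=\frac{m^2}{n_2(n_2+1)},\qquad \nu=n_1-\tau n_2 .
\end{equation}
In these variables $\Omega=(n_2+1)(\nu+1)$, $x=\nu/(\nu+1)$ and $y=n_2(\nu+1-\tau)/\Omega$. We also define the noise parameter
\begin{equation}
\zeta=\frac{xy}{c^2}=\frac{\nu(\nu+1-\tau)}{\tau}=\frac{[n_1(n_2+1)-m^2]\,[n_2(n_1+1)-m^2]}{m^2},
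\label{zeta}
\end{equation}
which is symmetric in the two modes.

The state is entangled iff $m^2>n_1n_2$ \cite{Simon}, equivalently $\nu<\tau$, or $\zeta<1$. Gaussian steering from $A$ to $B$ occurs iff \cite{Wiseman,Kogias}
\begin{equation}
m^2>n_2\left(n_1+\tfrac12\right),\qquad\text{equivalently}\qquad \tau>\nu+\tfrac12 .
\label{gauss}
\end{equation}
Exchanging $n_1$ and $n_2$ gives the statements for the opposite direction.

\section{Quantum steering and its asymmetry}\label{sec3}

A measurement operator $M_o$ of Alice leaves Bob in the unnormalized state $\Tr_A[M_o\rho]$. A local hidden state (LHS) model \cite{Wiseman} consists of one probability measure $\mu$ and unit vectors $\phi_\lambda$ such that every measurement admits response probabilities $p(o|\lambda)$ with
\begin{equation}
\Tr_A[M_o\rho]=\int p(o|\lambda)\,|\phi_\lambda\rangle\langle\phi_\lambda|\,d\mu(\lambda).
\label{lhs}
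\end{equation}
Mixed hidden states are covered by absorbing their spectral decomposition into $\lambda$. The state is $A\to B$ steerable if no such model exists.

A channel on Alice's side cannot create steering, since it can be absorbed into her measurements. Extra loss multiplies $\tau$ and $\nu$ by the same factor, and classical noise increases $\nu$ alone. Hence
\begin{equation}
\text{steerability at }(\tau_0,\nu_0)\ \text{ implies steerability whenever }\ \tau\geq\tau_0,\quad \nu/\tau\leq\nu_0/\tau_0 .
\label{mono}
\end{equation}

\subsection{Steering beyond the Gaussian boundary}

We combine phase-sensitive measurements with phonon counting and keep only Bob's two lowest levels. Jones and Wiseman used this combination for a split single photon \cite{Jones}, and part (b) below is an application of their inequality. Part (a) extends the idea to a family of convex functions, in the spirit of Ref.~\cite{Cavalcanti}.

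\begin{theorem}\label{th1}
(a) Let $\nu>0$, $p_n=\nu^n/(\nu+1)^{n+1}$ and $\ell_n=1+\tau(n-\nu)/[\nu(\nu+1)]$. Let $\Phi$ be even and convex, with $\Phi(\sqrt\ell)$ concave in $\ell\geq0$, and let $g$ be a standard normal variable. If $\rho$ is not $A\to B$ steerable, then
\begin{equation}
\Ex\,\Phi\!\left(g\sqrt{\frac{\tau}{\nu+1/2}}\right)\leq\sum_{n\geq0}p_n\int_0^{2\pi}\frac{d\theta}{2\pi}\,\Phi\!\left(\sqrt{2\ell_n}\cos\theta\right).
\label{family}
\end{equation}
For $\Phi(s)=s^2$, a violation of (\ref{family}) is exactly the Gaussian criterion (\ref{gauss}).

(b) For $\nu\geq0$, the state is $A\to B$ steerable if
\begin{equation}
\frac\pi2\sqrt{\frac{\tau\,[(1+\sqrt3\,x^2)^2+2x^2]}{\nu+1}}>\sqrt{\nu+1-\tau}+\sqrt{\nu(\nu^2+\nu+\tau)} .
\label{closed}
\end{equation}

(c) Every point of the Gaussian boundary $\tau=\nu+1/2$ has a neighborhood in the $(\tau,\nu)$ plane in which all states are $A\to B$ steerable.
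\end{theorem}

\begin{proof}
Let $P_0,P_1$ be Bob's probabilities of $0$ and $1$ phonon. Define operators on mode $A$ by $R_{ij}={}_B\langle i|\rho|j\rangle_B/\sqrt{P_iP_j}$. With $\varrho$ the thermal state of occupation $\nu$, Eq.~(\ref{rho}) gives
\begin{equation}
R_{00}=\varrho,\qquad R_{10}=\frac{\sqrt\tau}{\nu+1}\,b_1^\dagger\varrho,\qquad
R_{11}=\frac{\nu+1-\tau}{\nu+1}\,\varrho+\frac{\tau}{(\nu+1)^2}\,b_1^\dagger\varrho\, b_1 .
\label{R}
\end{equation}
Assume (\ref{lhs}) and put $\varphi_i=\langle i|\phi_\lambda\rangle/\sqrt{P_i}$. Draw $\lambda$ from the probability measure $|\varphi_0|^2d\mu$, draw the outcome from $p(o|\lambda)$, and set $u=\varphi_1/\varphi_0$. The law of $u$ does not depend on Alice's measurement, and
\begin{equation}
\Pr(o)=\Tr[M_oR_{00}],\qquad \Ex[u\,1_o]=\Tr[M_oR_{10}],\qquad \Ex[|u|^21_o]\leq\Tr[M_oR_{11}].
\label{mom}
\end{equation}
The last relation is an inequality because hidden states with $\varphi_0=0$ have been dropped.

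(a) Let Alice measure $q=(b_1+b_1^\dagger)/\sqrt2$. From $\varrho b_1^\dagger=xb_1^\dagger\varrho$ we get $R_{10}+R_{01}=\sqrt{2\tau}\,(q\varrho+\varrho q)/(2\nu+1)$. By (\ref{mom}), $q$ is normal with variance $\nu+1/2$, and
\[
\Ex[\sqrt2\Rea u\,|\,q]=\frac{\sqrt\tau\,q}{\nu+1/2}.
\]
A rotated quadrature gives the same relation for $e^{-i\theta}u$. By Jensen's inequality, the left side of (\ref{family}) is at most $\Ex\,\Phi(\sqrt2\Rea e^{-i\theta}u)$ for each $\theta$. Averaging over $\theta$ bounds it by $\Ex\,\bar\Phi(|u|^2)$, where $\bar\Phi(\ell)=\int\frac{d\theta}{2\pi}\Phi(\sqrt{2\ell}\cos\theta)$ is concave and nondecreasing.

If Alice counts phonons instead, (\ref{R}) and (\ref{mom}) give $\Pr(n)=p_n$ and $\Ex[|u|^2\,|\,n]\leq\ell_n$. Jensen's inequality then yields $\Ex\,\bar\Phi(|u|^2)\leq\sum_np_n\bar\Phi(\ell_n)$.

(b) Let Alice measure the sign of $R_{10}+R_{01}$ and its phase rotations. This gives $\|R_{10}+R_{01}\|_1\leq2\,\Ex|\Rea e^{-i\theta}u|$ for each $\theta$, so $\|R_{10}+R_{01}\|_1\leq(4/\pi)\,\Ex|u|$. On the levels $0,\dots,3$, the operator $R_{10}+R_{01}$ couples even to odd levels through the block
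\[
\frac{\sqrt\tau}{(\nu+1)^2}\begin{pmatrix}1&\sqrt2\,x\\0&\sqrt3\,x^2\end{pmatrix}.
\]
Its trace norm is therefore at least $2\sqrt\tau\,(\nu+1)^{-2}[(1+\sqrt3x^2)^2+2x^2]^{1/2}$. For the measurement $\{|0\rangle\langle0|,1-|0\rangle\langle0|\}$, the Cauchy-Schwarz inequality gives
\[
\Ex|u|\leq\sum_o\sqrt{\Tr[M_oR_{00}]\Tr[M_oR_{11}]}=\frac{\sqrt{\nu+1-\tau}+\sqrt{\nu(\nu^2+\nu+\tau)}}{(\nu+1)^{3/2}} .
\]
These bounds together contradict (\ref{closed}).

(c) At $(\tau,\nu)=(1/2,0)$, the strict inequality (\ref{closed}) holds, and so it holds nearby. For $\nu>0$ and $\tau=\nu+1/2$, take $\Phi(s)=s^2-(|s|-T)_+^2$ with $T>0$, where $(\cdot)_+$ is the positive part. This function satisfies the hypotheses of (a). Since $\sum_np_n\ell_n=1$, inequality (\ref{family}) requires
\begin{equation}
\sum_np_n\int_0^{2\pi}\frac{d\theta}{2\pi}\left(\sqrt{2\ell_n}\,|\cos\theta|-T\right)_+^2\leq\Ex(|g|-T)_+^2\leq e^{-T^2/2}.
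\label{tail}
\end{equation}
Now $p_n\propto e^{-\delta\ell_n}$ with $\delta=\nu(\nu+1)\ln(1+1/\nu)/(\nu+1/2)$. Convexity of $1/s$ gives $\ln(1+1/\nu)<\frac12[1/\nu+1/(\nu+1)]$, that is, $\delta<1$.

Choose $0<\theta_0<\pi/2$ with $\cos^2\theta_0>\delta$, and set $T=\sqrt{2\ell_n}\cos\theta_0-1$. The $n$th term on the left of (\ref{tail}) is at least $p_n\theta_0/\pi$. The right side is at most $\exp(-\ell_n\cos^2\theta_0+\sqrt{2\ell_n})$. Thus (\ref{tail}) fails for large $n$. For this fixed $\Phi$, both sides of (\ref{family}) are continuous in $(\tau,\nu)$, so the violation persists nearby.
\end{proof}

\subsection{Two-way steering under arbitrary loss}

Criterion (\ref{closed}) fails at small $\tau$ even for $\nu=0$. The next theorem has no such restriction.

\begin{theorem}\label{th2}
There is a universal constant $\zeta_0>0$ such that every state (\ref{rho}) with $\zeta\leq\zeta_0$ is steerable both from $A$ to $B$ and from $B$ to $A$. Finitely many two-outcome projective measurements suffice. One may take $\zeta_0=10^{-64}$.
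\end{theorem}

It is known that many settings can compensate for loss \cite{Bennet,Mehboudi}. Thermal noise obstructs this, because it lets one hidden state serve many settings. We remove the noise with a postselected code. Like binomial codes \cite{Michael}, it is exact on low-order polynomials in the ladder operators, but it is built by concatenating Hermite interpolations. Each level triples the phonon number and quadruples the number of parameters that Alice can steer. The proof rests on this mismatch.

\paragraph{Conditional states.}
Let $\epsilon=10^{-32}$. Since $xy/c^2\leq\epsilon^2$, we can choose $\xi>0$ with $\alpha=y/(\xi c)^2\leq\epsilon$ and $\beta=x\xi^2\leq\epsilon$. Represent Bob's vector $f(\xi c\,b_2^\dagger)|0\rangle$ by the entire function $f(Z)$. For a unit vector, the Cauchy-Schwarz inequality gives
\begin{equation}
|f(Z)|^2\leq\exp\left(|Z|^2/\xi^2c^2\right).
\label{growth}
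\end{equation}
For a polynomial $F=\sum_nF_nZ^n$, define Alice's bra $\langle F|=\langle0|F(\xi b_1)$, so that $\langle F|F\rangle=\sum_n|F_n|^2\xi^{2n}n!$. Insert $x^{b^\dagger b}=\sum_jx^jb^{\dagger j}|0\rangle\langle0|b^j/j!$ and the same expansion for $y$ into (\ref{rho}). This gives
\begin{equation}
\Omega\,\langle F|\rho|F\rangle=\sum_{i,j\geq0}|E_{ij}F\rangle\langle E_{ij}F|,\qquad
E_{ij}=\sqrt{\frac{\alpha^i\beta^j}{i!\,j!}}\;Z^i\frac{d^j}{dZ^j},
\label{kraus}
\end{equation}
where the vectors on the right are Bob's.

Below, $\mathcal P_n$ denotes the polynomials of degree less than $n$, and $|f|_R=\max_{|Z|\leq R}|f(Z)|$. For a tuple of functions, the maximum also runs over the components, and $E_{ij}$ acts on each component.

\begin{lemma}
Let $h\geq5$ and $L\geq1$ be integers, and put $h_l=3^{l-1}h$. There are a linear map $\En$ from $2^L$-tuples in $\mathcal P_{4h}$ to $\mathcal P_{12h_L}$, and a linear map $\De$ from entire functions to $2^L$-tuples of polynomials, such that
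\begin{gather}
\De E_{ij}\En\psi=E_{ij}\psi\qquad\text{if }\max(i,j)\leq h,\label{La}\\
|\De E_{ij}\En\psi|_{3\sqrt h}\leq2^{-(i+j)}|\psi|_{2\sqrt h}\qquad\text{if }\max(i,j)>h,\label{Lb}\\
|\En\psi|_{6\sqrt{h_L}}\leq37^{9h_L}|\psi|_{2\sqrt h},\qquad |\De f|_{3\sqrt h}\leq2^{3h_L/2}|f|_{5\sqrt{h_L}}.\label{Lc}
\end{gather}
\end{lemma}

\begin{proof}
\emph{One level.} Put $z=\sqrt h$. Encode $\psi_+,\psi_-\in\mathcal P_{4h}$ as the unique $F\in\mathcal P_{12h}$ with
\[
F\equiv\psi_\pm\pmod{(Z\mp z)^{6h}}.
\]
Decode $f$ as the pair of its Taylor polynomials of degree less than $5h$ at $z$ and at $-z$. If $i,j\leq h$, then $E_{ij}F\equiv E_{ij}\psi_\pm$ modulo $(Z\mp z)^{5h}$, and $E_{ij}\psi_\pm\in\mathcal P_{5h}$. The decoder therefore returns $E_{ij}\psi_\pm$ exactly.

Let $\Pi=(Z^2-z^2)^{6h}$. The rational function $F/\Pi$ is the sum of its principal parts, so for $|Z|=6z$,
\[
F(Z)=\sum_\pm\frac1{2\pi \mathrm i}\oint_{|s\mp z|=z}\frac{\Pi(Z)\,\psi_\pm(s)}{\Pi(s)\,(Z-s)}\,ds .
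\]
On the contours, $|s|\leq2z$, $|Z-s|\geq4z$ and $|\Pi(Z)/\Pi(s)|\leq37^{6h}$. Hence $|F|_{6z}\leq37^{6h}|\psi|_{2z}$.

For the decoder, apply Cauchy's estimate on the circles of radius $4z$ about $\pm z$. On $|Z|\leq3z$, each Taylor term is at most $|f|_{5z}$. The decoded polynomials are thus bounded there by $5h|f|_{5z}\leq2^h|f|_{5z}$.

\emph{Concatenation.} Define $\En_l$ by applying $\En_{l-1}$ to each half of a $2^l$-tuple and encoding the resulting pair with parameter $h_l$. The degrees match because $12h_{l-1}=4h_l$. Define $\De_l$ by decoding with parameter $h_l$ and applying $\De_{l-1}$ to both outputs. Set $\En=\En_L$, $\De=\De_L$ and $z_l=\sqrt{h_l}$.

Equation (\ref{La}) follows level by level. Since $2z_l\leq6z_{l-1}$ and $5z_{l-1}\leq3z_l$, the one-level bounds can be chained. With $h_1+\dots+h_l\leq3h_l/2$, this proves (\ref{Lc}), also with any $l\leq L$ in place of $L$.

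For (\ref{Lb}), let $l\leq L$ be the largest index with $h_l<\max(i,j)$. All higher levels transmit $E_{ij}$ exactly, so it suffices to bound $\De_lE_{ij}\En_l$. We may assume $j<12h_l$, since otherwise this map vanishes. For $F=\En_l\psi$, Cauchy's estimate gives
\[
|E_{ij}F|_{5z_l}\leq\epsilon^{(i+j)/2}\,5^i\left(\frac{h_l^i}{i!}\right)^{1/2}\left(\frac{j!}{h_l^j}\right)^{1/2}|F|_{6z_l}\leq(5\sqrt\epsilon)^{i+j}e^{h_l/2}|F|_{6z_l}.
\]
Together with (\ref{Lc}), the total factor is $(5\sqrt\epsilon)^{i+j}(2^{3/2}e^{1/2}37^9)^{h_l}$. As $2^{3/2}e^{1/2}37^9<10^{15}$ and $h_l<i+j$, this is at most $2^{-(i+j)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Since $\zeta$ is symmetric, it is enough to treat $A\to B$. Define
\[
\Theta=3\ln2+25/(\xi c)^2+18\ln37+24\ln\max(1,\xi).
\]
Fix $L\geq1$ with $(4/3)^L\ln2>3\Theta$, and put $k=2^L$. The norm of a matrix is its Hilbert-Schmidt norm.

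\emph{Step 1: an inner code.} Apply the lemma with parameters $(h_0,L)$. Let $\psi_s$, $s=1,\dots,k$, be the encoding of the tuple with the constant $1$ in slot $s$ and zeros elsewhere. Let $\mathsf Gf\in\mathbb C^k$ be the decoding of $f$ evaluated at $Z=0$, and let $K_{ij}$ be the $k\times k$ matrix with columns $\mathsf GE_{ij}\psi_s$.

By (\ref{La}), $K_{00}=I$, and $K_{ij}=0$ for all other $i,j\leq h_0$. By (\ref{Lb}), the remaining matrices have entries of modulus at most $2^{-(i+j)}$. We can therefore fix $h_0$ so large that
\begin{equation}
\sum_{(i,j)\neq(0,0)}\|K_{ij}\|^2\leq\tfrac1{16}.
\label{inner}
\end{equation}

\emph{Step 2: Alice's measurements.} Now let $\En,\De$ be the maps of the lemma with parameters $(h,L+1)$, where $h\geq3^Lh_0$. Then $\psi_s\in\mathcal P_{4h}$, and by (\ref{Lc}) for the inner code, $\mathsf Gf$ is bounded by a constant times $|f|_{3\sqrt h}$. We will let $h\to\infty$ with everything else fixed. The symbol $\mathrm{poly}(h)$ denotes a polynomial bound that may depend on the state, $L$ and $h_0$.

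Put $Q=\lceil2^{h/3}\rceil$. The settings are the $Q^{k^2}$ matrices $X$ of size $k\times k$ with entries in $\{1/Q,2/Q,\dots,1\}$. With the row vector $\psi=(\psi_1,\dots,\psi_k)$, let
\[
F_X=\En(\psi,\psi X).
\]
In setting $X$, Alice measures the projector onto $|F_X\rangle$. A positive outcome leaves Bob with $\sigma_X=\langle F_X|\rho|F_X\rangle/\langle F_X|F_X\rangle$. The degree of $F_X$ is below $12h'$, where $h'=3^Lh$. Using $n!\leq(36h')^n$ for $n<12h'$, Parseval's identity on $|Z|=6\sqrt{h'}$, and (\ref{Lc}), we obtain
\begin{equation}
\langle F_X|F_X\rangle\leq\mathrm{poly}(h)\,\max(1,\xi)^{24h'}\,37^{18h'}.
\label{normF}
\end{equation}

\emph{Step 3: Bob's observables.} For a vector $f$ of Bob, apply $\mathsf G$ to the $2k$ components of $\De f$. Arrange the resulting columns as two $k\times k$ matrices $U_1,U_2$, and put $w=\Tr U_1/k$. These depend linearly on $f$, and boundedly by (\ref{growth}) and (\ref{Lc}). Hence
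\begin{equation}
\langle f|W_X|f\rangle=|w|^2-4\|U_1-wI\|^2-2^h\|U_2-U_1X\|^2
\label{W}
\end{equation}
defines a bounded Hermitian operator $W_X$.

Evaluate (\ref{W}) at $f=E_{ij}F_X$. For $i,j\leq h$, Eq.~(\ref{La}) gives $U_1=K_{ij}$ and $U_2=K_{ij}X$, so the last term vanishes. The pair $(0,0)$ contributes $1$. Since $\|U_1-wI\|\leq\|U_1\|$, the other such pairs contribute at least $-1/4$ in total, by (\ref{inner}).

For $\max(i,j)>h$, Eq.~(\ref{Lb}) bounds the modulus of (\ref{W}) by $\mathrm{poly}(h)\,2^h4^{-(i+j)}$. These terms sum to at most $\mathrm{poly}(h)\,2^{-h}$. By (\ref{kraus}), for large $h$ and every $X$,
\begin{equation}
\Tr[W_X\sigma_X]\geq\frac1{2\Omega\,\langle F_X|F_X\rangle}.
\label{quantum}
\end{equation}

\emph{Step 4: the LHS bound.} Suppose $\langle f|W_X|f\rangle>0$. Then $\|U_1-wI\|<|w|/2$, so $U_1$ is invertible and its inverse has operator norm below $2/|w|$. Also $\|U_2-U_1X\|<2^{-h/2}|w|$. Therefore
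\[
\|U_1^{-1}U_2-X\|<2^{1-h/2}.
\]
Distinct settings are at distance at least $1/Q$, which exceeds $2^{2-h/2}$ for large $h$. So each vector $f$ gives a positive value for at most one $X$, and that value is at most $|w|^2$. By (\ref{growth}) and (\ref{Lc}), any LHS model must satisfy
\begin{equation}
\sum_X\Tr[W_X\sigma_X]\leq\sup_{\langle f|f\rangle=1}|w|^2\leq\mathrm{const}\cdot2^{3h'}e^{25h'/(\xi c)^2}.
\label{classical}
\end{equation}
Combining (\ref{normF}), (\ref{quantum}) and (\ref{classical}), with $k^2=4^L$, gives
\[
2^{4^Lh/3}\leq Q^{k^2}\leq\mathrm{poly}(h)\,e^{\Theta3^Lh}.
\]
By the choice of $L$, this is false for large $h$. No LHS model exists.
\end{proof}

If $\tau\leq1$ and $\nu\leq\zeta_0\tau$, then $\zeta\leq\zeta_0$ by (\ref{zeta}). Theorems~\ref{th1} and~\ref{th2}, together with separability for $\nu\geq\tau$, thus prove Eq.~(\ref{main}) for every nonzero input squeezing. Compatible measurements cannot steer \cite{JM}, so the same bounds hold for the noise at which the thermal-loss channel makes all measurements compatible.

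\subsection{Dynamics of the two mechanical modes}

The parameters $\tau$ and $\nu$ are continuous in time. By Theorem~\ref{th1}(c), steering therefore begins strictly before each birth of Gaussian steering and lasts strictly beyond each death. We now give two stronger consequences. All numbers below are direct evaluations of the closed formulas.

\paragraph{The purely one-way example is two-way.}
Figure 3(d) of Ref.~\cite{ElQars} has $\mathcal C_1=15$, $\mathcal C_2=35$, $n_{\mathrm{th},j}=1$ and $r=1.1$. There, Gaussian steering occurs only from $B$ to $A$. We show that $A$ steers $B$ at every time of that window. With $s=\gamma t$, Eqs.~(\ref{nj}) and (\ref{mt}) read, to four decimals,
\[
n_1=1.7350-1.2350\,e^{-16s},\quad n_2=1.7622-1.2622\,e^{-36s},\quad m=1.9639\,(1-e^{-26s}).
\]
The window is defined by $m^2>n_1(n_2+1/2)$. Inside it,
\[
\nu=n_1-\tau n_2<\frac{\tau n_2}{2n_2+1}<0.4\,\tau ,
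\]
because $n_2<2$. It remains to bound $\tau$ from below. Let primes denote $d/ds$, and put $\vartheta=m'/m=26/(e^{26s}-1)$.

First, the window lies in $s>0.1$. We have $n_2'/(n_2+1/2)\leq36/(1.79e^{36s}-1)\leq0.56\,\vartheta$. For $s\leq0.1$ we also have $n_1'/n_1\leq16/(1.4e^{16s}-1)\leq1.44\,\vartheta$. The last step is equivalent to $16e^{10s}+21.44e^{-16s}\leq52.416$, which holds at both endpoints and hence between them by convexity. So $m^2/[n_1(n_2+1/2)]$ is nondecreasing on $(0,0.1]$. At $s=0.1$ it equals $3.305/3.310<1$.

Second, $n_2'/n_2\leq36/(e^{36s}-1)\leq\vartheta$, so $\tau$ is nondecreasing. At $s=0.1$ it equals $0.701$. Hence $\tau>0.7$ throughout the window.

At $(\tau_0,\nu_0)=(0.7,0.28)$, criterion (\ref{closed}) reads $1.308>1.306$. By (\ref{mono}), the state is two-way steerable during the whole window.

In the stationary state of the same example, $(\tau,\nu)=(0.792,0.339)$ for $A\to B$ and $(0.813,0.352)$ for $B\to A$. Gaussian steering is absent in both directions. At $(0.79,0.345)$, however, criterion (\ref{closed}) reads $1.410>1.403$. By (\ref{mono}), the stationary state is also two-way steerable.

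\paragraph{Steering without delay.}
Let the mirrors start in their ground states, and put $\eta_j=\mathcal C_j(1-e^{-\Gamma_jt})/(\mathcal C_j+1)$. Then $n_j\geq N\eta_j$, and the Cauchy-Schwarz inequality gives $m^2\leq M^2\eta_1\eta_2$. Hence $\tau-\nu=m^2/n_2-n_1\leq\eta_1$. Gaussian steering by mirror $j$ thus needs $\eta_j>1/2$. It is always delayed, and it never occurs if $\mathcal C_j\leq1$.

For general measurements, note that $\zeta\leq n_1n_2/m^2$ whenever the latter is below $1$, by (\ref{zeta}). Using $(1-e^{-\Gamma_1t})(1-e^{-\Gamma_2t})\leq(1-e^{-(\Gamma_1+\Gamma_2)t/2})^2$, we find for all $t>0$
\begin{equation}
\frac{n_1n_2}{m^2}\leq\Lambda\,\frac{(N+n_{\mathrm{th},1}/\mathcal C_1)(N+n_{\mathrm{th},2}/\mathcal C_2)}{N(N+1)},\qquad \Lambda=\frac{(\Gamma_1+\Gamma_2)^2}{4\Gamma_1\Gamma_2}.
\end{equation}
If $N>0$ and $n_{\mathrm{th},j}/\mathcal C_j\leq N\leq\zeta_0/(4\Lambda)$ for both mirrors, the right side is at most $\zeta_0$. By Theorem~\ref{th2}, the mirrors then steer each other at every $t>0$ and in the stationary state. For any positive cooperativities, this condition can be met at nonzero temperature.

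\section{Conclusions}\label{sec4}

We have studied steering between two mechanical modes driven by squeezed light, without restricting the measurements. The Gaussian threshold is nowhere the true threshold for squeezed thermal states. The purely one-way example of Ref.~\cite{ElQars} is one-way only with respect to Gaussian measurements: it is two-way steerable throughout its window and in the stationary regime. Below a universal noise level, no loss and no asymmetry can remove steering in either direction, so the tolerable noise scales linearly with the transmissivity. Both theorems use only the form (\ref{rho}) of the state and apply equally to optical modes.

We have assumed ideal measurements on the mechanical modes. Theorem~\ref{th2} establishes a scaling law, and neither its unoptimized constant nor its measurements are within experimental reach. We have not determined $\nu_*(\tau)$ exactly. It remains open whether $\nu_*(\tau)=\tau$, and whether any squeezed thermal state is one-way steerable with respect to all measurements. Such a state would need $\zeta_0<\zeta<1$.

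\end{document}
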